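\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\dD}{\dot{\Delta}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{A short proof of critical well-posedness for the inhomogeneous
incompressible Navier--Stokes system with general viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burtea proved that the inhomogeneous incompressible Navier--Stokes system with
density-dependent viscosity is locally well-posed for
$\rho_0-\bar\rho\in\dot B^{3/p}_{p,1}(\R^3)$ and
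$u_0\in\dot B^{3/p-1}_{p,1}(\R^3)$, $\frac65<p<4$, however large the variations
of the density. We give a short proof, valid in every dimension $n\ge2$ for all
$1<p<2n$. Up to an error that is small for short times, the underlying Stokes
operator is a product of two factors. One is inverted by the Fredholm
alternative and the other by a Neumann series. All the commutators are computed
with the Leibniz rule.
\begin{description}
\item[Keywords] Inhomogeneous Navier--Stokes system; critical Besov spaces;
maximal regularity; Lagrangian coordinates.
\item[MSC:] 35Q30, 76D05
\end{description}
\end{abstract}

\section{Introduction}

We consider the Cauchy problem in $\R^n$, $n\ge 2$, for the system
\begin{equation}\label{NS}
\left\{
\begin{array}{r}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)-\dv(\mu(\rho)D(u))+\nabla P=0,\\
\dv u=0,\\
(\rho,u)_{|t=0}=(\rho_0,u_0).
\end{array}\right.
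\end{equation}
It describes an incompressible fluid with density $\rho>0$, velocity $u$ and
pressure $P$. Here $D(u)_{ij}=\partial_ju^i+\partial_iu^j$, and the viscosity law
$\mu:(0,\infty)\to(0,\infty)$ is smooth.

Weak solutions of finite energy go back to Kazhikhov \cite{Kaz} and, for variable
viscosity, to Lions \cite{Lions}. Unique solvability for smooth data is due to
Ladyzhenskaya and Solonnikov \cite{LS}. The spaces
$\dot B^{n/p}_{p,1}\times\dot B^{n/p-1}_{p,1}$ for $(\rho_0-\bar\rho,u_0)$ are
called critical because their norms are invariant under the scaling of
\eqref{NS}. For densities close to a constant, the critical theory was started by
Danchin \cite{Dan} and extended to variable viscosity by Abidi \cite{Abi}.
Danchin and Mucha \cite{DM} used Lagrangian coordinates to obtain uniqueness for
all $p<2n$.

Large variations of the density were treated by Abidi, Gui and Zhang
\cite{AGZ1,AGZ2}, for constant viscosity and under an additional low frequency
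assumption. For general viscosity and critical data, local well-posedness was
proved by Xu, Li and Zhai \cite{XLZ} when $n=2$, $1<p<4$, and by Burtea
\cite{Bur} when $n=3$, $\frac65<p<4$. Larger values of $p$ appear in Zhai and Yin
\cite{ZY}, for constant viscosity, and in the local theorem recalled by Niu and
Wang \cite[Section~3]{NW}. In both, the integrability exponent $q$ of the density
satisfies $\frac1p+\frac1q\ge\frac12$, which for $q=p$ means $p\le4$. For constant
viscosity and $p=2$, Xu \cite{Xu} developed a semigroup approach that also gives
bounds uniform in time.

Our purpose is to give a simple proof of the main theorem of \cite{Bur}. That
theorem is the case $n=3$, $\frac65<p<4$ of the following one.

\begin{theorem}\label{T1}
Let $n\ge2$, $1<p<2n$ and $\bar\rho>0$. Assume that
$\rho_0-\bar\rho\in\dot B^{n/p}_{p,1}(\R^n)$, that $\inf\rho_0>0$, and that
$u_0\in\dot B^{n/p-1}_{p,1}(\R^n)$ is divergence free. Then, for some $T>0$,
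System \eqref{NS} has a unique solution $(\rho,u,\nabla P)$ such that
\[
\rho-\bar\rho\in C([0,T];\dot B^{n/p}_{p,1}),\qquad
u\in C([0,T];\dot B^{n/p-1}_{p,1}),\qquad
\partial_tu,\nabla^2u,\nabla P\in L^1_T(\dot B^{n/p-1}_{p,1}).
\]
\end{theorem}

From now on $n$ and $p$ are as in the theorem, and we write
\[
s=\tfrac np-1,\qquad B^\sigma=\dot B^\sigma_{p,1}(\R^n),\qquad
\A=\R\oplus B^{s+1},\qquad Y_T=L^1(0,T;B^s).
\]
The space $\A$ is an algebra of continuous functions, and its elements are
multipliers of $B^s$. We denote by $E_T$ the space of $u\in C([0,T];B^s)$ with
$\partial_tu,\nabla^2u\in Y_T$, and by $F_T$ the space of pairs
$(u,\nabla P)\in E_T\times Y_T$. Their norms are
\[
\|u\|_{E_T}=\|u\|_{L^\infty_T(B^s)}+\|u\|_{L^2_T(B^{s+1})}
+\|(\partial_tu,\nabla^2u)\|_{Y_T},\qquad
\|(u,\nabla P)\|_{F_T}=\|u\|_{E_T}+\|\nabla P\|_{Y_T}.
\]
By interpolation, the $L^2_T$ term is controlled by the other two, uniformly in
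$T$. Repeated indices are summed.

Like \cite{DM,Bur}, we work in Lagrangian coordinates. Given a vector field $v$,
set
\[
X(t,y)=y+\int_0^tv(\tau,y)\,d\tau,\qquad A=\adj DX,\qquad
\partial_i^A=A_{ki}\partial_k,
\]
where $\adj$ is the adjugate matrix. Define $\nabla_A$, $\dv_A$ and $D_A$ by
replacing $\partial_i$ with $\partial_i^A$. With $\mu_0=\mu(\rho_0)$, the system
for $v=u\circ X$ and $\Pi=P\circ X$ is
\begin{equation}\label{LNS}
\left\{
\begin{array}{r}
\rho_0\partial_tv-\dv_A(\mu_0D_A(v))+\nabla_A\Pi=0,\\
\dv_Av=0,\\
v_{|t=0}=u_0.
\end{array}\right.
\end{equation}
Jacobi's formula reads $\partial_t\det DX=\dv_Av$. Hence solutions of \eqref{LNS}
satisfy $\det DX=1$ and $A=(DX)^{-1}$.

\begin{theorem}\label{T2}
Under the assumptions of Theorem \ref{T1}, System \eqref{LNS} has a unique
solution $(v,\nabla\Pi)\in F_T$ for every sufficiently small $T>0$. It satisfies
$\|(v,\nabla\Pi)\|_{F_T}\le C\|u_0\|_{B^s}$ with $C=C(\rho_0,\mu_0)$.
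\end{theorem}

The real difficulty lies in the linear system
\begin{equation}\label{St}
\left\{
\begin{array}{r}
\rho_0\partial_tu-\dv(\mu_0D(u))+\nabla P=f,\\
\dv u=\dv R,\\
u_{|t=0}=u_0.
\end{array}\right.
\end{equation}

\begin{theorem}\label{T3}
Let $\rho_0,\mu_0\in\A$ have positive infima, and let $T>0$. Let $u_0\in B^s$,
$f\in Y_T$ and $R\in C([0,T];B^s)$, with $\partial_tR,\nabla\dv R\in Y_T$ and
$\dv u_0=\dv R(0)$. Then \eqref{St} has a unique solution in $F_T$, and
\[
\|(u,\nabla P)\|_{F_T}\le Ce^{CT}
\big(\|u_0\|_{B^s}+\|(f,\partial_tR,\nabla\dv R)\|_{Y_T}\big),
\qquad C=C(\rho_0,\mu_0).
\]
\end{theorem}

In \cite{Bur}, the corresponding result rests on elliptic estimates in the
auxiliary spaces $\dot B^{3/p-3/2}_{p,2}$, paradifferential commutator estimates,
$L^p$ energy estimates for dyadic blocks and the continuity method. A further
construction and a duality argument then remove the auxiliary spaces. We replace
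all these steps with one factorization. Let $\QQ=\nabla\Delta^{-1}\dv$ and
$\PP=I-\QQ$, and let $K=-\Delta(\partial_t-\Delta)^{-1}$. In terms of the unknown
$g=\partial_tu-\Delta u+\nabla P$, the operator in \eqref{St} with $R=0$, $u_0=0$
is
\[
(\rho_0\PP+\QQ)(I-\theta K\PP),\qquad \theta=1-\mu_0/\rho_0,
\]
up to an error that tends to $0$ with $T$. The first factor does not involve
time, and it is invertible by the Fredholm alternative. For the second, a change
of the time unit gives $\|\theta\|_{L^\infty}<1$. Moreover $K$ has spectral radius
at most $1$, and $\theta$ almost commutes with $K\PP$. So the Neumann series
converges.

Several ingredients come from earlier work. Comparing $(\theta K)^k$ with
$\theta^kK^k$ is Iwaniec's device for the Beltrami equation \cite{Iw}, used in
Besov spaces by Cruz, Mateu and Orobitg \cite{CMO}. Fredholm theory was applied
to elliptic equations in divergence form by Iwaniec and Sbordone \cite{IS}. The
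gain of regularity in $\QQ(b\,\PP g)$ is a key observation of \cite{Bur}, and our
identity \eqref{key} is the counterpart of the formula
$\PP(b\nabla P)=-\PP(P\nabla b)$ used in \cite{ZY}. The nonlinear argument is that
of \cite{DM}. We use the adjugate so that no constraint on $\det DX$ is needed in
the iteration, as in \cite{Xu}, where this is credited to Solonnikov.

Section \ref{S2} proves Theorem \ref{T3}, and Section \ref{S3} proves Theorems
\ref{T2} and \ref{T1}. The Appendix states the textbook facts on Besov spaces
that we use and justifies the change of coordinates. No result of \cite{Bur} is
used.

\section{The Stokes system with variable coefficients}\label{S2}

We identify a function with the operator of multiplication by it.

\subsection{The pressure operator}

For a vector field $g\in B^s$, define the antisymmetric matrix
$(\Omega g)_{ij}=\Delta^{-1}(\partial_jg^i-\partial_ig^j)\in B^{s+1}$. Then
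$(\PP g)^i=\partial_j(\Omega g)_{ij}$, so that for $b\in\A$,
\[
b(\PP g)^i=\partial_j\big(b(\Omega g)_{ij}\big)-(\Omega g)_{ij}\partial_jb .
\]
By antisymmetry, the first term on the right is divergence free. Hence
\begin{equation}\label{key}
\QQ b\PP g=-\QQ\big((\Omega g)\nabla b\big).
\end{equation}

\begin{lemma}\label{compact}
For $b\in\A$, the operator $\QQ b\PP$ is compact on $B^s$ and on $B^s\cap L^2$.
\end{lemma}

\begin{proof}
Let $V$ be either space. The operator has norm at most $C\|b\|_\A$ on $V$ and
vanishes when $b$ is constant. By density we may assume $b\in C_c^\infty$. Then
\eqref{key} gives
\[
\|\QQ b\PP(I-\dot S_N)g\|_V\le C_b\|\Omega(I-\dot S_N)g\|_V\le C_b2^{-N}\|g\|_V .
\]
It thus suffices to see that $b\PP\dot S_N$ is compact for each $N$. By
Bernstein's inequality, it maps the unit ball of $V$ to a set of functions
supported in $\operatorname{supp}b$ and bounded in every $C^k$. By Ascoli's theorem
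this set is relatively compact in the Schwartz class, hence in $V$.
\end{proof}

For $a\in\A$ we set
\begin{equation}\label{Ma}
M_a=a\PP+\QQ=a+(1-a)\QQ .
\end{equation}
Solving $M_ag=f$ amounts to writing $f=aw+\nabla P$ with $\dv w=0$.

\begin{proposition}\label{pressure}
If $a\in\A$ and $\inf a>0$, then $M_a$ is an isomorphism of $B^s$.
\end{proposition}

\begin{proof}
First, $M_a$ is injective on $L^2$. Indeed, taking the scalar product of $M_ag=0$
with $\PP g$ gives $\int a|\PP g|^2=0$. Thus $\PP g=0$, and then $\QQ g=0$. The
same holds for $M_{1/a}$. Next, by \eqref{Ma},
\[
M_aM_{1/a}=I+(1-a)\QQ a^{-1}\PP ,
\]
which is a compact perturbation of the identity on both spaces of Lemma
\ref{compact}. On $B^s\cap L^2$ it is injective, hence onto by the Fredholm
alternative. Its range in $B^s$ is therefore dense, and it is also closed. So
$M_aM_{1/a}$ is onto $B^s$, hence invertible on $B^s$ by the Fredholm alternative
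again. Exchanging $a$ and $1/a$ shows that $M_{1/a}M_a$ is invertible too, and the
result follows.
\end{proof}

\subsection{Preliminary results for short times}

Let $0<T\le1$. For $g\in Y_T$, let $u=Sg\in E_T$ be the solution of
$\partial_tu-\Delta u=g$, $u(0)=0$, and set $K=-\Delta S$. These operators commute
with $\PP$. By Proposition \ref{heat}, $S:Y_T\to E_T$ and $K:Y_T\to Y_T$ are bounded
uniformly in $T$. By H\"older's inequality in time,
\begin{equation}\label{low}
\|(Sg,\nabla Sg)\|_{Y_T}\le CT^{1/2}\|g\|_{Y_T}.
\end{equation}
We call an operator on $Y_T$ \emph{negligible} if its norm tends to $0$ as
$T\to0$, and we write $L\approx L'$ if $L-L'$ is negligible. This relation is
preserved by composition with operators bounded uniformly in $T$.

\begin{lemma}\label{negl}
For $b\in\A$, the operators $(\partial_ib)\,\partial_jS$, $\QQ b\PP K$ and $Kb-bK$
are negligible.
\end{lemma}

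\begin{proof}
The three operators are linear in $b$, vanish when $b$ is constant, and have norm
at most $C\|b\|_\A$ uniformly in $T$. For the first one, this is because
$\partial_ib\in B^s$ and $\partial_jSg\in L^1_T(B^{s+1})$. By density we may again
assume $b\in C_c^\infty$, so that all derivatives of $b$ are multipliers of $B^s$.

The first operator is then negligible by \eqref{low}. So is the second, by
\eqref{key}, since $(\Omega Kg)_{ij}=\partial_iu^j-\partial_ju^i$ with $u=Sg$. For
the third, put $r=2\nabla b\cdot\nabla u+u\Delta b$. Then
$(\partial_t-\Delta)(bu)=bg-r$, that is, $bu=S(bg)-Sr$. Applying $-\Delta$ gives
$bKg-r=K(bg)-Kr$. Thus $(Kb-bK)g=Kr-r$, and \eqref{low} applies once more.
\end{proof}

\begin{proposition}\label{neumann}
Let $\theta\in\A$ with $\|\theta\|_{L^\infty}<1$. For small $T$, the operator
$I-\theta K\PP$ is invertible on $Y_T$, and its inverse is bounded uniformly in
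$T$.
\end{proposition}

\begin{proof}
For $z\in\mathbb C$ with $|z|<1$, the operator
\[
I-zK=\big(\partial_t-(1-z)\Delta\big)S
\]
is invertible on the complexification of $Y_1$, by Proposition \ref{heat}. So the
spectral radius of $K$ is at most $1$, that is,
$\lim_k\|K^k\|_{\mathcal L(Y_1)}^{1/k}\le1$. Since $Kg(t)$ depends only on the
values of $g$ on $[0,t]$, we have
$\|K^k\|_{\mathcal L(Y_T)}\le\|K^k\|_{\mathcal L(Y_1)}$. On the other hand,
iterating \eqref{square} gives
\[
\|\theta^k\|_\A\le C^m\|\theta\|_{L^\infty}^{k-1}\|\theta\|_\A
\qquad\text{for }k=2^m .
\]
As $\|\theta\|_{L^\infty}<1$, we can fix $k$ such that
$\|\theta^kK^k\PP\|_{\mathcal L(Y_T)}\le\frac14$ for all $T\le1$.

Let $H=\theta K\PP$. Lemma \ref{negl} with $b=\theta^j$, $j\ge1$, gives
\[
H\theta^jK^j\PP=\theta K\theta^jK^j\PP-\theta K(\QQ\theta^j\PP K)K^{j-1}
\approx\theta^{j+1}K^{j+1}\PP .
\]
By induction $H^k\approx\theta^kK^k\PP$, so $\|H^k\|\le\frac12$ for small $T$. The
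inverse of $I-H$ is then $(I+H+\dots+H^{k-1})(I-H^k)^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

The coefficients do not depend on time. It therefore suffices to prove the theorem
for $T\le T_0(\rho_0,\mu_0)$, with a constant independent of $T$, and to apply it
on consecutive intervals. The field $w=e^{t\Delta}\PP u_0+\QQ R$ satisfies
$w(0)=u_0$, $\dv w=\dv R$ and
\[
\|w\|_{E_T}\le C\big(\|u_0\|_{B^s}+\|(\partial_tR,\nabla\dv R)\|_{Y_T}\big).
\]
Subtracting it from $u$, we may assume $u_0=0$ and $R=0$. Finally, replacing
$u(t)$ with $u(t/\lambda)$ and rescaling $P$ and $f$ changes $\mu_0$ into
$\mu_0/\lambda$. So we may assume $\mu_0\le\rho_0$. Then $\theta=1-\mu_0/\rho_0$
belongs to $\A$, and $\|\theta\|_{L^\infty}<1$.

The map $g\mapsto(u,\nabla P)=(S\PP g,\QQ g)$ is a bijection from $Y_T$ onto the
set of pairs in $F_T$ with $u(0)=0$ and $\dv u=0$. It is bounded uniformly in $T$,
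and its inverse is $g=\partial_tu-\Delta u+\nabla P$. We have
\[
-\Delta u=K\PP g,\qquad \partial_tu=\PP g-K\PP g,\qquad
\dv(\mu_0D(u))=\mu_0\Delta u+D(u)\nabla\mu_0 .
\]
Hence \eqref{St} is equivalent to $Lg=f$, where
\[
Lg=M_{\rho_0}g-\rho_0\theta K\PP g-D(S\PP g)\nabla\mu_0 .
\]
By \eqref{Ma},
$M_{\rho_0}\theta K\PP=\rho_0\theta K\PP+(1-\rho_0)\QQ\theta\PP K$. Lemma
\ref{negl} now yields
\[
L\approx M_{\rho_0}(I-\theta K\PP).
\]
By Propositions \ref{pressure} and \ref{neumann}, the right-hand side has an
inverse bounded uniformly for small $T$. The same is therefore true of $L$. This
gives existence, uniqueness and the estimate. \qed

\section{Proof of Theorems \ref{T2} and \ref{T1}}\label{S3}

\subsection{The nonlinear terms}

For $Z=(v,\nabla\Pi)\in F_T$, set
\[
[Z]_T=\|v\|_{L^2_T(B^{s+1})}+\|(\partial_tv,\nabla^2v,\nabla\Pi)\|_{Y_T}
\le\|Z\|_{F_T}.
\]
For fixed $Z$, this quantity is continuous in $T$ and tends to $0$ with $T$. The
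matrix $J=\int_0^tDv\,d\tau$ satisfies $\|J\|_{L^\infty_T(B^{s+1})}\le C[Z]_T$, and
$A-I=\adj(I+J)-I$ is a polynomial in $J$ without constant term.

Piola's identity $\partial_kA_{ki}=0$ holds in the sense of distributions for any
$C^1$ map $X$. It gives $\dv_Av=\dv(Av)$. Thus $Z$ solves \eqref{LNS} if and only
if it solves \eqref{St} with the data
\[
f(Z)=\dv_A(\mu_0D_A(v))-\dv(\mu_0D(v))+\nabla\Pi-\nabla_A\Pi,\qquad
R(Z)=(I-A)v .
\]
Note that $R(Z)\in C([0,T];B^s)$ vanishes at $t=0$, and that
$\dv R(Z)=(I-A)_{ki}\partial_kv^i$. The components of
$N(Z)=(f(Z),\partial_tR(Z),\nabla\dv R(Z))$ are therefore finite linear
combinations of terms
\[
\pi\,\partial(\mu_0\pi'\partial v),\qquad \partial(\pi\,\partial v),\qquad
\pi\,\partial\Pi,\qquad \pi\,\partial_tv,\qquad \pi\,v\,\partial v ,
\]
where $\pi,\pi'$ are monomials in the entries of $J$, and each term has degree at
least two in $Z$.

Regard each term as a multilinear expression in arguments $Z_1,\dots,Z_d$. By
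\eqref{product}, its norm in $Y_T$ is at most $C[Z_1]_T\cdots[Z_d]_T$. For the first
two terms we use $\partial v\in L^1_T(B^{s+1})$. For the last one we use
$v\in L^2_T(B^{s+1})$ and $\partial v\in L^2_T(B^s)$. Consequently $N(0)=0$ and,
with $C$ independent of $T$,
\begin{equation}\label{lip}
\|N(Z_1)-N(Z_2)\|_{Y_T}\le C\delta\,[Z_1-Z_2]_T
\qquad\text{if }[Z_1]_T,[Z_2]_T\le\delta\le1 .
\end{equation}

\subsection{Proof of Theorem \ref{T2}}

Let $T\le1$, and let $\Phi(Z)\in F_T$ be the solution of \eqref{St} with data
$(u_0,f(Z),R(Z))$. By Theorem \ref{T3} and \eqref{lip}, we can fix $\delta>0$,
independent of $T$, such that
\[
\|\Phi(Z_1)-\Phi(Z_2)\|_{F_T}\le\tfrac12[Z_1-Z_2]_T
\]
on the closed set $\mathcal B=\{Z\in F_T:[Z]_T\le\delta\}$. Now $\Phi(0)$ is the
restriction to $[0,T]$ of a fixed element of $F_1$, so $[\Phi(0)]_T\le\delta/4$ for
all small $T$. Then $\Phi$ is a contraction of $\mathcal B$ into itself. Its fixed
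point $Z$ solves \eqref{LNS} and satisfies
\[
[Z]_T\le\delta/2,\qquad
\|Z\|_{F_T}\le2\|\Phi(0)\|_{F_T}\le C\|u_0\|_{B^s}.
\]

Let $Z'\in F_T$ be any solution. Whenever $[Z']_\tau\le\delta$, the same argument on
$[0,\tau]$ shows that $Z'=Z$ there, so that $[Z']_\tau\le\delta/2$. By continuity in
$\tau$, this holds up to $\tau=T$. \qed

\subsection{Proof of Theorem \ref{T1}}

We always normalize a pressure whose gradient lies in $Y_T$ so that it belongs to
$L^1_T(B^{s+1})$.

\paragraph{Existence.}
Let $(v,\nabla\Pi)$ be given by Theorem \ref{T2}. We have $\det DX=1$ and
$DX\in C([0,T];\A)$. After decreasing $T$, we also have $|DX-I|\le\frac12$. So
Proposition \ref{change} applies. Set
\[
\rho=\rho_0\circ X^{-1},\qquad u=v\circ X^{-1},\qquad P=\Pi\circ X^{-1}.
\]
By part (i) of that proposition, $\rho-\bar\rho\in C([0,T];B^{s+1})$,
$u\in C([0,T];B^s)\cap L^2_T(B^{s+1})$ and $P\in L^1_T(B^{s+1})$. By part (ii),
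$\nabla u=(\nabla_Av)\circ X^{-1}\in L^1_T(B^{s+1})$, $\dv u=0$ and
$\partial_tu\in Y_T$.

Now apply \eqref{chain_t} to $\rho-\bar\rho$ and $\rho u$, and \eqref{chain_x} to
$\mu(\rho)D(u)$ and $P$. Since $\dv u=0$, we obtain
$\partial_t\rho+\dv(\rho u)=0$ and
\begin{equation}\label{dict}
\big(\partial_t(\rho u)+\dv(\rho u\otimes u)-\dv(\mu(\rho)D(u))+\nabla P\big)\circ X
=\rho_0\partial_tv-\dv_A(\mu_0D_A(v))+\nabla_A\Pi .
\end{equation}
Hence $(\rho,u,\nabla P)$ solves \eqref{NS} and has the required regularity.

\paragraph{Uniqueness.}
The class of solutions grows with $p$, so we may assume $n<p<2n$. Then $s$ and
$s+1$ both lie in $(-1,1)$.

Let $(\rho,u,\nabla P)$ be a solution. Since $u$ and $Du$ belong to
$L^1_T(B^{s+1})$, the field $u$ has a flow $X$ made of $C^1$ diffeomorphisms with
$\det DX=1$. After decreasing $T$, we have $|DX-I|\le\frac12$. By Proposition
\ref{change}(i), $v=u\circ X$ lies in $C([0,T];B^s)\cap L^2_T(B^{s+1})$, and
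$Du\circ X$ lies in $L^1_T(B^{s+1})$. The linear equation
\[
\partial_tW=(Du\circ X)W,\qquad W(0)=I,
\]
thus has a solution in $C([0,T];\A)$. Evaluating it at each point $y$ shows that
$W=DX$. Hence $Dv=(Du\circ X)DX\in L^1_T(B^{s+1})$, and Proposition
\ref{change}(ii) applies.

We have $\partial_t\rho=-\dv(\rho u)\in Y_T$, so \eqref{chain_t} gives
$\rho\circ X=\rho_0$. In particular $\mu(\rho)=\mu_0\circ X^{-1}\in C([0,T];\A)$,
and the momentum equation shows that $\partial_t(\rho u)\in Y_T$. We may therefore
apply \eqref{chain_t} to $u$ and to $\rho u$. This gives $\partial_tv\in Y_T$ and, as
before, \eqref{dict} with $\Pi=P\circ X$. Also $\dv_Av=0$ by \eqref{chain_x}. So
$(v,\nabla\Pi)\in F_T$ solves \eqref{LNS}.

By Theorem \ref{T2}, the pair $(v,\nabla\Pi)$ is determined by the data on a short
time interval. Hence so are $X$ and $(\rho,u,\nabla P)$. Two solutions with the
same data thus agree near $t=0$. Let $[0,t_0]$ be the largest interval on which
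they agree. The function $\rho(t_0)$ is continuous, positive and tends to
$\bar\rho$ at infinity, so $(\rho,u)(t_0)$ satisfies the assumptions of the
theorem. Restarting from $t_0$ shows that $t_0$ is the final time. \qed

\section{Appendix}

Let $\dD_j$ and $\dot S_j$ be the homogeneous Littlewood--Paley operators. The
space $B^\sigma$ consists of the tempered distributions $f$ such that
$\|\dot S_jf\|_{L^\infty}\to0$ as $j\to-\infty$ and
\[
\|f\|_{B^\sigma}=\sum_{j\in\mathbb Z}2^{j\sigma}\|\dD_jf\|_{L^p}<\infty .
\]
The following facts are in \cite[Chapter~2]{BCD}. Let $\sigma\le n/p$.
\begin{itemize}
\item $B^\sigma$ is a Banach space, in which $f^N=\sum_{|j|\le N}\dD_jf$ converges
to $f$. If $\sigma>-n/p'$, the Schwartz class embeds continuously in $B^\sigma$ and
$C_c^\infty$ is dense.
\item $\|\nabla f\|_{B^{\sigma-1}}$ is equivalent to $\|f\|_{B^\sigma}$. A Fourier
multiplier that is smooth away from the origin and homogeneous of degree $m$ maps
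$B^\sigma$ into $B^{\sigma-m}$, provided $\sigma-m\le n/p$.
\item $\dot B^{\sigma}_{p,1}\hookrightarrow\dot B^{\sigma-n/p+n/q}_{q,1}$ for
$q\ge p$, and $B^{s+1}$ embeds in the space of continuous functions vanishing at
infinity.
\end{itemize}

\subsection{Product and heat estimates}

For a constant $c$ and $a\in B^{s+1}$, we set $\|c+a\|_\A=|c|+\|a\|_{B^{s+1}}$. The
standard product law, a consequence of \cite[Theorems 2.47 and 2.52]{BCD}, is
\begin{equation}\label{product}
\|af\|_{B^\sigma}\le C\|a\|_\A\|f\|_{B^\sigma},\qquad
-\min\Big(\frac np,\frac n{p'}\Big)<\sigma\le\frac np .
\end{equation}
It covers $0\le\sigma\le s+1$ and, because $p<2n$, also $\sigma=s$. For
$a,b\in B^{s+1}$ one has
$\|ab\|_{B^{s+1}}\le C(\|a\|_{L^\infty}\|b\|_{B^{s+1}}+\|b\|_{L^\infty}\|a\|_{B^{s+1}})$,
see \cite[Corollary 2.54]{BCD}. Since the constant part of $\theta\in\A$ is its
limit at infinity, it follows that
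\begin{equation}\label{square}
\|\theta^2\|_\A\le C\|\theta\|_{L^\infty}\|\theta\|_\A .
\end{equation}
If $a\in\A$ and $F$ is smooth near the closure of the range of $a$, then
$F(a)\in\A$, see \cite[Theorem 2.61]{BCD}.

\begin{proposition}\label{heat}
Let $\nu\in\mathbb C$ with $\operatorname{Re}\nu>0$. For $u_0\in B^s$ and $g\in Y_T$,
the problem $\partial_tu-\nu\Delta u=g$, $u(0)=u_0$, has a unique solution in $E_T$.
It satisfies $\|u\|_{E_T}\le C_\nu(\|u_0\|_{B^s}+\|g\|_{Y_T})$, with $C_\nu$
independent of $T$.
\end{proposition}

\begin{proof}
By \cite[Lemma 2.4]{BCD},
$\|e^{t\Delta}\dD_jf\|_{L^p}\le Ce^{-ct4^j}\|\dD_jf\|_{L^p}$. Write $\nu=\nu_1+\nu_2$
with $\nu_1=\frac12\operatorname{Re}\nu$. The kernel of $e^{t\nu_2\Delta}$ is a
complex Gaussian, with $L^1$ norm $(|\nu_2|/\operatorname{Re}\nu_2)^{n/2}$ for every
$t>0$. So the same decay holds for $e^{t\nu\Delta}$, with constants depending on
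$\nu$. Each block $\dD_ju$ is given by Duhamel's formula, whence
\[
\|\dD_ju\|_{L^\infty_T(L^p)}+4^j\|\dD_ju\|_{L^1_T(L^p)}
\le C_\nu\big(\|\dD_ju_0\|_{L^p}+\|\dD_jg\|_{L^1_T(L^p)}\big).
\]
It remains to multiply by $2^{js}$ and to sum over $j$.
\end{proof}

\subsection{The Lagrangian change of variables}

Statements of the following kind are standard, see the appendix of \cite{DM}. We
include a proof of the version used above.

Let $v\in L^1(0,T;C^1_b)$ and $X(t,y)=y+\int_0^tv(\tau,y)\,d\tau$. Assume that
$\det DX=1$ and $|DX-I|\le\frac12$. By the contraction principle, each $X(t)$ is a
measure preserving $C^1$ diffeomorphism of $\R^n$. Both $X$ and $X^{-1}$ are
$2$-Lipschitz in space, and absolutely continuous in time uniformly in space. Set
$A=(DX)^{-1}=\adj DX$.

\begin{proposition}\label{change}
\emph{(i)} Let $\Psi$ be $X$ or $X^{-1}$, and let $-1<\sigma\le s+1$. If $\sigma\ge1$,
assume also that $DX\in C([0,T];\A)$. Then
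$f\circ\Psi(t)=\lim_Nf^N\circ\Psi(t)$ defines a uniformly bounded, strongly
continuous family of operators on $B^\sigma$. This is the usual composition when
$f$ also belongs to $L^p$ or to $B^{s+1}$.

\emph{(ii)} Assume that $DX\in C([0,T];\A)$ and $v\in L^2_T(B^{s+1})$, and let
$u=v\circ X^{-1}$. For $f\in B^{s+1}$,
\begin{equation}\label{chain_x}
(\nabla f)\circ X=\nabla_A(f\circ X).
\end{equation}
For $f\in L^2_T(B^{s+1})$, one has $\partial_tf\in Y_T$ if and only if
$\partial_t(f\circ X)\in Y_T$, and in that case
\begin{equation}\label{chain_t}
\partial_t(f\circ X)=(\partial_tf+u\cdot\nabla f)\circ X .
\end{equation}
\end{proposition}

\begin{proof}
(i) Let $f_k=\dD_kf$. We claim that
\begin{equation}\label{orth}
\|\dD_j(f_k\circ\Psi)\|_{L^p}\le C2^{-|j-k|}\|f_k\|_{L^p}.
\end{equation}
For $j\ge k$, Bernstein's inequality bounds the left-hand side by
$C2^{-j}\|\nabla(f_k\circ\Psi)\|_{L^p}\le C2^{k-j}\|f_k\|_{L^p}$. For $j<k$ and
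$\phi\in L^{p'}$, we write
\[
\int\phi\,\dD_j(f_k\circ\Psi)
=\sum_{|l-k|\le1}\int f_k\,\dD_l\big((\dD_j\phi)\circ\Psi^{-1}\big)
\]
and use the first case, in $L^{p'}$ and for $\Psi^{-1}$.

When $|\sigma|<1$, multiplying \eqref{orth} by $2^{j\sigma}$ and summing over $j$ and
$k$ gives the uniform bound. Each $f_k\circ\Psi(t)$ is continuous in $t$ with values
in $L^p$, so strong continuity follows by dominated convergence in the same double
sum. When $\sigma\ge1$, we pass from $\sigma-1$ to $\sigma$ using \eqref{product} and
\[
\nabla(f^N\circ X)=(DX)^T(\nabla f^N)\circ X,\qquad
\nabla(f^N\circ X^{-1})=(A^T\nabla f^N)\circ X^{-1}.
\]
The last assertion holds because $f^N\to f$ in $L^p$ if $f\in L^p$, and uniformly
if $f\in B^{s+1}$. By density, the compositions with $X$ and $X^{-1}$ are inverse to
each other on $B^\sigma$.

(ii) Formula \eqref{chain_x} is the classical chain rule for $f^N$, and both sides
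converge in $B^s$. If $\partial_tf\in Y_T$, then $f^N\in W^{1,1}(0,T;C^1_b)$, so
\eqref{chain_t} is classical for $f^N$. Since $u\in L^2_T(B^{s+1})$, its right-hand
side converges in $Y_T$, by (i) and \eqref{product}. Conversely, let $h=f\circ X$
satisfy $\partial_th\in Y_T$. From $\partial_t(X^{-1})=-(Av)\circ X^{-1}$ we get
\[
\partial_t(h^N\circ X^{-1})=(\partial_th^N)\circ X^{-1}-u\cdot\nabla(h^N\circ X^{-1}).
\]
The right-hand side again converges in $Y_T$, and so $\partial_tf\in Y_T$.
\end{proof}

\end{document}
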